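# Sampling the hull: a short proof of the Carvalho–Langa–Moura dimension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho, Langa and Moura proved that a uniform attractor can have finite box-counting dimension even when the hull of the forcing does not. Their proof passes through exponential attractors of two limit systems and a quantitative semicontinuity theorem. We give a direct proof from one observation: under their hypotheses, the set of *integer* translates of the forcing is finite dimensional. A single covering estimate then yields both the existence of the attractor and the bound on its dimension. The proof uses fewer hypotheses and gives a smaller bound. The same estimate gives their companion theorem on pullback attractors.

## 1. Setting and results

### 1.1 Setting

As in [1, §2], $X$ is a Banach space, $(\Xi,\rho)$ is a metric space with a group $(\theta_t)_{t\in\mathbb R}$ of continuous maps, and $\Sigma\subset\Xi$ is a nonempty invariant set of symbols. Each $\sigma\in\Sigma$ carries an evolution process $U_\sigma(t,s)$ on $X$, and $U_{\theta_h\sigma}(t,s)=U_\sigma(t+h,s+h)$. Writing $S_\sigma(t)=U_\sigma(t,0)$, we have

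$$
S_\sigma(t+h)=S_{\theta_t\sigma}(h)\,S_\sigma(t)\qquad(t,h\ge0).\tag{1}
$$

The *hull* of $g\in\Xi$ is the closure of $\{\theta_sg:s\in\mathbb R\}$. We write $\dim$ for upper box-counting dimension, and $\operatorname{dist}(E,F)=\sup_{x\in E}\operatorname{dist}(x,F)$.

A set $F\subset X$ is *uniformly attracting* if $\sup_{\sigma\in\Sigma}\operatorname{dist}(S_\sigma(t)E,F)\to0$ as $t\to\infty$ for every bounded $E$. The *uniform attractor* $\mathcal A$ is a compact uniformly attracting set contained in every closed uniformly attracting set.

Throughout, $B\subset X$ is closed, bounded and uniformly absorbing. That is, for each bounded $E$ there is $t_E$ with $S_\sigma(t)E\subset B$ for all $t\ge t_E$ and $\sigma\in\Sigma$. Fix $\tau>0$ such that $S_\sigma(t)B\subset B$ for all $t\ge\tau$ and $\sigma\in\Sigma$.

We use the following hypotheses. The inequalities are required for all $x,y\in B$ and $\sigma,\sigma'\in\Sigma$, and all constants are positive.

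* **(S) Smoothing.** For a Banach space $Y$ compactly embedded in $X$,
$$\|S_\sigma(\tau)x-S_\sigma(\tau)y\|_Y\le\kappa\|x-y\|.$$
* **(T) Hölder continuity in time.** For $0\le h\le1$,
$$\|S_\sigma(h)x-x\|\le Hh^\mu.$$
* **(L) Lipschitz dependence on the symbol.** For $t\ge1$,
$$\|S_\sigma(t)x-S_{\sigma'}(t)x\|\le c_1e^{\beta t}\rho(\sigma,\sigma').$$
* **(E) Exponential tails.** $\Sigma$ is the hull of $g$, and there are sets $\Sigma_\pm\subset\Xi$ with $d:=\max\{\dim\Sigma_-,\dim\Sigma_+\}<\infty$ and
$$\operatorname{dist}(\theta_{\pm t}g,\Sigma_\pm)\le Ce^{-\eta t}\qquad(t\ge0).$$

Let $N$ be the number of $X$-balls of radius $1/(4\kappa)$ needed to cover the unit ball of $Y$. Put

$$
D=\frac1\mu+\log_2N,\qquad q=1+\frac{\beta\tau}{\log2}.
$$

### 1.2 Previous results

Chepyzhov and Vishik [2] bounded the entropy of a uniform attractor in terms of the entropy of the hull. See [7] for an extension to forces that are not translation compact. Cui, Carvalho, Cunha and Langa [3] used smoothing to show that $\dim\mathcal A<\infty$ when $\dim\Sigma<\infty$. They also deduced $\dim\Sigma<\infty$ from conditions on the tails of a sufficiently regular $g$.

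Carvalho, Langa and Moura [1] removed the condition $\dim\Sigma<\infty$. Their principal result, Main Theorem 2, assumes (S), (L) and (E), with $\Sigma_\pm$ compact and invariant, together with two further conditions:

* $(H_3)$: $\|S_\sigma(t)x-S_\sigma(t')y\|\le C_T(\|x-y\|^\gamma+|t-t'|^\mu)$ for $t,t'\in[0,T]$, $x,y\in B$ and $\sigma\in\Sigma$. They write $\theta$ for our $\mu$.
* $(H_4)$: $\theta_t$ is Lipschitz with constant $Pe^{\zeta t}$ for $t\ge0$.

It concludes that $\mathcal A$ exists and

$$
\dim\mathcal A\le\frac1\mu+\frac1\gamma\log_2N+\Big(1+\frac{(\beta+\zeta)\tau}{\log2}\Big)d.\tag{CLM}
$$

Their Main Theorem 1 is Theorem B below, with $(H_3)$ in place of (T) and $\frac1\mu+\frac1\gamma\log_2N$ in place of $D$.

The only proof of (CLM) known to me is the one in [1]. It has four stages:

1. Decompose $\Sigma$ into an orbit and two limit sets, and represent $\mathcal A$ as a union of pullback attractors.
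2. Construct exponential attractors for the skew-product semigroups over $\Sigma_\pm$ [1, Theorem 3.1].
3. Prove that the pullback attractor of $U_g$ approaches their projections exponentially [1, Proposition 4.1].
4. Apply Main Theorem 1.

### 1.3 What is new

We prove the following without any of these four stages, and without quoting any theorem about attractors.

**Theorem A.** *Assume (S), (T), (L), and let $\Sigma$ be the hull of $g$. If the sampled orbit $G=\{\theta_kg:k\in\mathbb Z\}$ has finite dimension, then the uniform attractor exists and*

$$
\dim\mathcal A\le D+q\dim G.
$$

*Under (E) we have $\dim G\le d$, and hence*

$$
\dim\mathcal A\le\frac1\mu+\log_2N+\Big(1+\frac{\beta\tau}{\log2}\Big)d.
$$

The companion theorem is no longer needed as a step, but it follows from the same lemma. Here $\Sigma$ need not be a hull.

**Theorem B.** *Assume (S) and (T), and let $\psi\in\Sigma$. Let $A(t)$, $t\in\mathbb R$, be sets with bounded union such that $U_\psi(t,s)A(s)=A(t)$ for $t\ge s$; for example, a pullback attractor in the sense of [1]. Suppose that $A_\pm\subset X$ and $K,r>0$ satisfy $\operatorname{dist}(A(\pm t),A_\pm)\le Kt^{-r}$ for all large $t$. Then*

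$$
\dim\bigcup_{t\in\mathbb R}A(t)\le\max\Big\{\dim A_-,\ \dim A_+,\ D+\frac1r\Big\}.
$$

*If the convergence is exponential, the term $1/r$ can be omitted.*

**These statements contain both main theorems of [1].** Condition (T) is the case $x=y$, $t'=0$, $T=1$ of $(H_3)$. For $0<\gamma\le1$, our bounds are termwise at most those of [1].

If one allows $\gamma>1$, then $(H_3)$ with $t=t'=0$ makes $B$ uniformly discrete. The proofs below show that the sets being estimated are totally bounded subsets of $B$. They are then finite, so the bounds of [1] hold in this case too.

We do not use $(H_4)$, or the compactness or invariance of $\Sigma_\pm$. The processes need not even be defined for symbols in $\Sigma_\pm\setminus\Sigma$.

**Credit for the tools.** Iterating a smoothing estimate to obtain (4) below is classical; see [4]. Replacing symbols by a finite net is the method of [2, 3]. The time grid appears in [1], and our proof of Theorem B is a shortened form of theirs. Passing to discrete time is familiar for periodic processes [6]. The nested-set argument is Kuratowski's [5].

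The new point is to combine these tools over $G$ instead of $\Sigma$. The tail argument of [3] needs regularity of $t\mapsto\theta_tg$, whereas its discrete version needs none.

## 2. The covering lemma

Let $M(E,\varepsilon)$ be the least number of sets of diameter at most $\varepsilon$ that cover $E$. Replacing each set of a finite cover by its closed $\delta$-neighbourhood gives

$$
\operatorname{dist}(E,F)\le\delta\quad\Longrightarrow\quad M(E,\varepsilon+2\delta)\le M(F,\varepsilon).\tag{2}
$$

In particular, taking closures does not change $M$. Since $M$ is monotone in $\varepsilon$, for any fixed $a,c>0$ we have

$$
\dim E=\limsup_{n\to\infty}\frac{\log_2M(E,c\,2^{-an})}{an}.\tag{3}
$$

From now on, $n\geq 1/\tau$ is an integer. For $\sigma\in\Sigma$ and $\Gamma\subset\Sigma$, define the *tube* of $\sigma$ and the union of tubes over $\Gamma$:

$$
W_n(\sigma)=\bigcup_{n\tau\le t\le n\tau+1}S_\sigma(t)B,\qquad W_n(\Gamma)=\bigcup_{\sigma\in\Gamma}W_n(\sigma).
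$$

**Lemma.** *Assume (S) and (T). There is a constant $c$, independent of $n$, $\sigma$ and $\Gamma$, such that:*

*(a) $M(W_n(\sigma),c2^{-n})\le 2^{nD+1}$.*

*(b) If (L) also holds, then $M(W_n(\Gamma),c2^{-n})\le 2^{nD+1}M(\Gamma,2^{-qn})$.*

*Proof.* We discretize the state, the time and the symbol in turn.

*State.* Let $E\subset B$ have diameter at most $\varepsilon$. By (S), $S_\sigma(\tau)E$ lies in a translate of the closed $Y$-ball of radius $\kappa\varepsilon$. This ball is covered by $N$ closed $X$-balls of radius $\varepsilon/4$, so $M(S_\sigma(\tau)E,\varepsilon/2)\le N$.

Fix $R>2\operatorname{diam}B$. By induction on $m\ge1$,

$$
M(S_\sigma(t)B,R2^{-m})\le N^m\qquad(\sigma\in\Sigma,\ t\ge m\tau).\tag{4}
$$

The case $m=1$ holds because $S_\sigma(t)B\subset B$. For the inductive step, apply $S_{\theta_{t-\tau}\sigma}(\tau)$ to each piece of $S_\sigma(t-\tau)B\subset B$.

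*Time.* Put $t_j=n\tau+j2^{-n/\mu}$ for integers $0\le j\le2^{n/\mu}$. Every $t\in[n\tau,n\tau+1]$ has the form $t_j+h$ with $0\le h\le2^{-n/\mu}$. For $x\in B$, the point $y=S_\sigma(t_j)x$ lies in $B$, so (1) and (T) give

$$
\|S_\sigma(t)x-y\|=\|S_{\theta_{t_j}\sigma}(h)y-y\|\le H2^{-n}.
$$

Thus $W_n(\sigma)$ is within $H2^{-n}$ of the union of the sets $S_\sigma(t_j)B$. There are at most $2\cdot2^{n/\mu}$ of these. Now (2) and (4) prove (a) for any $c\ge R+2H$.

*Symbol.* If $\rho(\sigma,\sigma')\le2^{-qn}=2^{-n}e^{-\beta n\tau}$, then (L) gives

$$
\operatorname{dist}(W_n(\sigma),W_n(\sigma'))\le c_1e^\beta2^{-n}.
$$

We may assume that $M(\Gamma,2^{-qn})$ is finite. Split $\Gamma$ into that many pieces of diameter at most $2^{-qn}$, and choose one symbol in each. Then $W_n(\Gamma)$ is within $c_1e^\beta2^{-n}$ of the union of their tubes. By (a) and (2), part (b) holds with $c=R+2H+2c_1e^\beta$. ∎

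## 3. Proof of Theorem A

**Step 1: under (E), $\dim G\le d$.** All but $O(n)$ of the points $\theta_kg$ lie within $2^{-n}$ of $\Sigma_-\cup\Sigma_+$. Cover the exceptional points one by one. By (2),

$$
M(G,3\cdot2^{-n})\le M(\Sigma_-,2^{-n})+M(\Sigma_+,2^{-n})+O(n),
$$

and (3) gives $\dim G\le d$. The remaining steps use only $\dim G<\infty$.

**Step 2: the tubes over $G$ capture all late states.** Let $K_n$ be the closure of

$$
\bigcup\{S_\sigma(t)B:\ \sigma\in\Sigma,\ t\ge(n+1)\tau+1\}.
$$

Fix $t\ge(n+1)\tau+1$. For $s\in\mathbb R$, put $k=\lfloor s+t-n\tau\rfloor$. Then $k-s\ge\tau$ and $s+t-k\in[n\tau,n\tau+1]$, so by (1)

$$
S_{\theta_sg}(t)B=S_{\theta_kg}(s+t-k)\,S_{\theta_sg}(k-s)B\subset W_n(\theta_kg).
$$

The symbols $\theta_sg$ are dense in $\Sigma$, and $S_\sigma(t)x$ is continuous in $\sigma$ for $x\in B$ by (L). Hence $K_n\subset\overline{W_n(G)}$, and the Lemma gives

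$$
M(K_n,c2^{-n})\le2^{nD+1}M(G,2^{-qn})<\infty.\tag{5}
$$

By (3), the set $\mathcal A:=\bigcap_nK_n$ satisfies $\dim\mathcal A\le D+q\dim G$.

**Step 3: $\mathcal A$ is the uniform attractor.** The $K_n$ form a decreasing sequence of nonempty closed subsets of $B$. Take any sequence $x_n\in K_n$. Each $K_m$ contains all but finitely many of its terms, so the sequence is totally bounded by (5). It therefore has a convergent subsequence, whose limit lies in $\mathcal A$.

It follows that $\mathcal A$ is nonempty and compact. It also follows that the nonincreasing sequence $\operatorname{dist}(K_n,\mathcal A)$ tends to $0$, since otherwise we could choose all $x_n$ a fixed distance away from $\mathcal A$.

If $E$ is bounded, then (1) gives $S_\sigma(t)E\subset K_n$ for all $\sigma\in\Sigma$ and $t\ge t_E+(n+1)\tau+1$. So $\mathcal A$ is uniformly attracting.

Finally, if $F$ is closed and uniformly attracting, then $\operatorname{dist}(\mathcal A,F)\le\operatorname{dist}(K_n,F)\to0$. Hence $\mathcal A\subset F$. ∎

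## 4. Proof of Theorem B

We have $A(t)=S_{\theta_s\psi}(t-s)A(s)$ for $s\le t$. Since $B$ uniformly absorbs the bounded set $\bigcup_sA(s)$, taking $t-s$ large shows that every $A(t)$ lies in $B$. Taking $s=\lfloor t-n\tau\rfloor$ then gives

$$
A(t)\subset W_n(\theta_{\lfloor t-n\tau\rfloor}\psi).\tag{6}
$$

Let $n$ be large and put $T=2^{n/r}$. By (6), the sets $A(t)$ with $|t|\le T$ lie in at most $2T+2$ tubes. Those with $|t|>T$ lie within $K2^{-n}$ of $A_-\cup A_+$. With $c'=\max\{c,1+2K\}$, part (a) of the Lemma and (2) give

$$
M\Big(\bigcup_tA(t),c'2^{-n}\Big)\le(2\cdot2^{n/r}+2)\,2^{nD+1}+M(A_-,2^{-n})+M(A_+,2^{-n}).
$$

The bound follows from (3). If the convergence is exponential, the hypothesis holds for every $r$, and we let $r\to\infty$. ∎

## 5. Complements

The proofs of both main theorems are now complete. This section records some further consequences of the method.

**The one-sided statement** [1, Corollary 1.2]. Assume (S), (T), (L) and only the half of (E) concerning $\Sigma_-$. Let $A(t)$ be the pullback attractor of $U_g$, and put $G_-=\{\theta_kg:k\in\mathbb Z,\ k\le0\}$. Step 1 gives $\dim G_-\le\dim\Sigma_-$. For fixed $T$, (6) gives $\bigcup_{t\le T}A(t)\subset W_n(G_-)$ once $n\tau\ge T$. By the Lemma,

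$$
\dim\bigcup_{t\le T}A(t)\le D+q\dim\Sigma_-.
$$

**Polynomial tails.** If $Ce^{-\eta t}$ in (E) is replaced by $Ct^{-r}$, Step 1 has $O(2^{n/r})$ exceptional points. Hence $\dim G\le\max\{d,1/r\}$, and Theorem A still gives a finite-dimensional uniform attractor.

**A sum can be replaced by a maximum.** Under (S), (T), (L) and (E),

$$
\dim\mathcal A\le\log_2N+\max\{1/\mu,\ qd\}.
$$

*Proof.* Choose $T_n=O(n)$ so that $\Gamma_n=\{\theta_sg:|s|\ge T_n\}$ is within $2^{-qn}$ of $\Sigma_-\cup\Sigma_+$. By (2),

$$
M(\Gamma_n,3\cdot2^{-qn})\le m_n:=M(\Sigma_-\cup\Sigma_+,2^{-qn}).
$$

Choose one symbol in each piece of $\Gamma_n$. By (L), (2) and (4), the set $V_n=\bigcup_{\sigma\in\Gamma_n}S_\sigma(n\tau)B$ satisfies

$$
M\big(V_n,(R+6c_1)2^{-n}\big)\le m_nN^n.
$$

If $|k|\ge T_n+\tau+1$ and $t-n\tau\in[\tau,\tau+1]$, then (1) gives

$$
S_{\theta_kg}(t)B\subset S_{\theta_{k+t-n\tau}g}(n\tau)B\subset V_n.
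$$

So $W_{n+1}(G)$ is contained in the union of $V_n$ and $O(n)$ tubes. Since $\mathcal A\subset\overline{W_{n+1}(G)}$, part (a) of the Lemma gives

$$
M(\mathcal A,c''2^{-n})\le m_nN^n+O(n2^{nD})
$$

for a constant $c''$. Now apply (3). ∎
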